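# Borel reducibility between id and $E_0$ is a universal $\Sigma^1_2$ quasi-order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. We prove, with no further hypothesis, that every $\Sigma^1_2$ quasi-order on $2^\kappa$ embeds into the Borel equivalence relations strictly between the identity and $E_0$. The relations used have classes of size at most two. The result is optimal: every order that embeds into the Borel equivalence relations at all already embeds in this way. We also answer a question of Friedman, Hyttinen and Kulikov on relations with small classes.

## 1. Introduction

Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$, and "Borel" means $\kappa$-Borel. Let $\mathcal E$ be the set of Borel equivalence relations on $2^\kappa$, quasi-ordered by Borel reducibility $\le_B$. Write $\mathrm{id}$ for equality and $E_0$ for eventual equality on $2^\kappa$. An *embedding* of quasi-orders is an injection that preserves and reflects the order.

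### Previous results

The main theorems of Kulikov [K] are the following.

* If $\lambda<\kappa$ is regular and the $\mathrm{GC}_\lambda$-characterization holds for $\kappa$, then $(\mathcal P(\kappa),\subset_{\mathrm{NS}(\lambda)})$ embeds into $\mathcal E$ strictly between $\mathrm{id}$ and $E_0$. The hypothesis says that the cub game of length $\lambda$ characterizes the $\lambda$-cub filter. It always holds for $\lambda=\omega$.
* If $\kappa=\omega_1$, or $\kappa=\lambda^+$ and $\square_\lambda$ holds, then $(\mathcal P(\kappa),\subset_{\mathrm{NS}})$ embeds into $\mathcal E$.

Here $a\subset_{\mathrm{NS}}b$ means that $a\setminus b$ misses a club, and $a\subset_{\mathrm{NS}(\lambda)}b$ means that it misses a $\lambda$-closed unbounded set. Kulikov also constructs chains of length $\kappa^+$.

Friedman and Kulikov [FK] later embedded $(\mathcal P(\kappa),\subseteq)$ below $\mathrm{id}$, assuming that $V=L$ and $\kappa$ is inaccessible. Friedman, Hyttinen and Kulikov [FHK2] proved that orbit relations of Borel actions of discrete groups of size at most $\kappa$ reduce to $E_0$. They asked whether some Borel equivalence relation with classes of size $\kappa$ fails to reduce to $E_0$. I know of no stronger embedding theorems for uncountable $\kappa$.

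For $\kappa=\omega$, Louveau and Veličković [LV] embedded $\mathcal P(\omega)/\mathrm{fin}$. Adams and Kechris [AK] embedded the inclusion order of Borel sets. They also showed that reducibility is $\Sigma^1_2$-complete as a set of pairs, which is a weaker property than universality as a quasi-order. Gao [G] reduced every analytic equivalence relation to Borel bireducibility.

### New results

Let
$$\mathcal E_2=\{E\in\mathcal E:\ \mathrm{id}<_B E<_B E_0\text{ and every }E\text{-class has at most two elements}\}.$$

**Theorem A.** Let $Q$ be a $\Sigma^1_2$ quasi-order on $2^\kappa$. There is an injection $a\mapsto E^a$ from $2^\kappa$ into $\mathcal E_2$ such that $\{(a,u,u'):u\,E^a\,u'\}$ is Borel and
$$a\,Q\,b\iff E^a\le_B E^b .$$
When $a\,Q\,b$, the reduction can be taken continuous and injective.

The class of orders in Theorem A cannot be enlarged.

**Theorem B.** For any quasi-order $P$, the following are equivalent:

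1. $P$ embeds into $(\mathcal E,\le_B)$.
2. $P$ embeds into a $\Sigma^1_2$ quasi-order on $2^\kappa$.
3. $P$ embeds into $(\mathcal E_2,\le_B)$.

In particular, the whole of $(\mathcal E,\le_B)$ embeds into $(\mathcal E_2,\le_B)$.

**Corollary C.** Each of the following embeds into $(\mathcal E_2,\le_B)$:

1. $(\mathcal P(\kappa),\subset_{\mathrm{NS}})$, $(\mathcal P(\kappa),\subset_{\mathrm{NS}(\lambda)})$ for every regular $\lambda<\kappa$, and $\mathcal P(\kappa)$ under inclusion modulo bounded sets;
2. the Borel subsets of $2^\kappa$ under inclusion;
3. every partial order of size at most $\kappa^+$.

Item 1 contains both main theorems of [K]. It needs no cub-game or square hypothesis, it covers limit cardinals $\kappa$, and it places both embeddings between $\mathrm{id}$ and $E_0$.

The method also answers the question from [FHK2].

**Theorem D.** There is a Borel equivalence relation with classes of size at most two that is not Borel reducible to $E_0$. There is also one whose classes all have size $\kappa$.

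### Method

Each point of our space has a *colour* $y\in2^\kappa$, which determines a stationary set $S(y)$. Two generic points of any colours can be built simultaneously so as to be equivalent. It follows that an invariant Borel function has one generic value, common to all colours. Three points of colour $y$ can be carried together through a limit stage $\delta$ when $\delta\notin S(y)$, but there is an obstruction when $\delta\in S(y)$. It follows that reductions preserve colours generically. Together these facts produce the quantifier pattern $\exists\forall$.

Several ingredients have precedents. Separating relations by building towards an ordinal in the difference of two stationary sets is the method of [K], and [FK] combines it with counting nodes at that level. Taking sums of mutually rigid relations comes from [AK]. The two-point construction is related to the proof that the club filter lacks the Baire property [HS].

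## 2. Conventions

The cardinal $\kappa$ is regular. The set $H=H_\kappa$ of sets of hereditary size less than $\kappa$ has size $\kappa$ and is closed under sequences of length less than $\kappa$.

For $|I|=\kappa$, the basic open subsets of $2^I$ are given by partial functions of size less than $\kappa$. These spaces, and their finite products, are homeomorphic to $2^\kappa$. Fix a homeomorphism $\langle\cdot,\cdot\rangle:2^\kappa\times2^\kappa\to2^\kappa$. We identify sets with their characteristic functions. We identify functions $z:\kappa\to H$ with their graphs, which form a Borel subset of $2^{\kappa\times H}$.

There are only $\kappa$ basic open sets. Hence the Borel sets are generated from the sets $\{u:u(i)=1\}$ by complements and unions of size at most $\kappa$, and a map into $2^I$ is Borel exactly when its coordinates are. Quantification over a set of size at most $\kappa$ preserves Borelness.

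A set is $\Sigma^1_1$, $\Pi^1_1$ or $\Sigma^1_2$ if it is defined from a Borel relation by the prefix $\exists w$, $\forall v$ or $\exists w\,\forall v$ respectively, with $w,v$ ranging over $2^\kappa$.

We use three standard facts. Every stationary subset of $\kappa$ splits into $\kappa$ stationary sets. An intersection of $\kappa$ dense open subsets of $2^\kappa$ is dense. Every Borel map $2^\kappa\to2^\kappa$ is continuous on such an intersection. For the last two see [FHK1].

## 3. A relation with classes of size at most two

Fix pairwise disjoint stationary sets $S_*$ and $S_{i,j}$ (for $i<\kappa$, $j<2$), all consisting of ordinals of cofinality $\omega$. For $y\in2^\kappa$ put
$$S(y)=S_*\cup\bigcup_{i<\kappa}S_{i,y(i)} .$$

Let $Z=2^\kappa\times2^\kappa\times2^{\kappa\times H}$. For $x=(y,c,z)$ with $z$ a function, write
$$x|\delta=(y|\delta,\ c\cap\delta,\ z|\delta)\in H .$$
Let $X\subseteq Z$ consist of those $x=(y,c,z)$ such that $c$ is a club in $\kappa$, $z:\kappa\to H$, and
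$$x|\delta\in z(\delta)\quad\text{and}\quad |z(\delta)|\le2\qquad\text{for all }\delta\in c\cap S(y). \tag{$*$}$$
We call $y$ the *colour* of $x$. Let $X_y$ be the set of points of $X$ of colour $y$, and let $X_B=\bigcup_{y\in B}X_y$ for $B\subseteq 2^\kappa$.

Define an equivalence relation $F$ on $X$ by
$$(y,c,z)\ F\ (y',c',z')\iff z(\xi)=z'(\xi)\text{ for all sufficiently large }\xi<\kappa .$$
Equivalent points may have different colours. Both $X$ and $F$ are Borel, since their definitions quantify only over $\kappa$ and $H$.

**Lemma 1.** Let $x_k=(y_k,c_k,z_k)$, $k<3$, be distinct points of $X$. There are unboundedly many $\delta\in c_0\cap c_1\cap c_2$ at which $z_0(\delta),z_1(\delta),z_2(\delta)$ are not all equal. In particular, every $F$-class has at most two elements.

*Proof.* The set $S_*\cap c_0\cap c_1\cap c_2$ is unbounded. For large $\delta$ in it, the three restrictions $x_k|\delta$ are distinct. By $(*)$, a common value of the $z_k(\delta)$ would contain all three and have size at most two. ∎

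### Conditions

A *condition* of colour $y\in2^\kappa$ and height $\gamma<\kappa$ is a triple $p=(y,c_p,z_p)$ such that

* $c_p$ is a closed, possibly empty, subset of $\gamma+1$;
* $z_p:\gamma+1\to H$;
* $(*)$ holds for $p$ at every $\delta\in c_p\cap S(y)$.

Write $\operatorname{ht}(p)=\gamma$, and let $P_y$ be the set of conditions of colour $y$. For $p,q\in P_y$, write $q\le p$ if $z_q\supseteq z_p$ and $c_q\cap(\operatorname{ht}(p)+1)=c_p$.

The *initial segments* of $(y,c,z)\in X_y$ are the conditions $(y,\,c\cap(\gamma+1),\,z|(\gamma+1))$. Let $[p]$ be the set of points having $p$ as an initial segment.

We can *pad* $p$ to any greater height by extending $z_p$ arbitrarily and leaving $c_p$ unchanged. After padding to a successor height, we may also add that height to $c_p$, because $S(y)$ contains no successor ordinals.

Call $C\subseteq X_y$ *large* if there are dense sets $D_\alpha\subseteq P_y$, $\alpha<\kappa$, with
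$$C\supseteq\bigcap_{\alpha<\kappa}\ \bigcup_{p\in D_\alpha}[p].$$
An intersection of $\kappa$ large subsets of $X_y$ is large.

A *tuple* is a sequence $\bar p=(p_k)_{k<n}$, with $1\le n\le3$, of conditions of a common height $\operatorname{ht}(\bar p)$. Their colours may differ. An $n$-tuple $\bar q$ is a *parallel extension* of $\bar p$, written $\bar q\preceq\bar p$, if $q_k\le p_k$ for all $k$ and
$$z_{q_k}(\xi)\text{ does not depend on }k\quad\text{whenever }\operatorname{ht}(\bar p)<\xi\le\operatorname{ht}(\bar q).$$
This relation is transitive.

Let $[\bar p]$ be the set of $(x_k)_{k<n}\in\prod_k[p_k]$ whose third coordinates agree at all $\xi>\operatorname{ht}(\bar p)$. The entries of such a sequence are $F$-equivalent. Their initial segments of any common height at least $\operatorname{ht}(\bar p)$ form a parallel extension of $\bar p$. If $\bar q\preceq\bar p$, then $[\bar q]\subseteq[\bar p]$.

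**Lemma 2.** Consider $n$-tuples with colours $y_0,\dots,y_{n-1}$.

(a) Any parallel extension of a nonempty subtuple of $\bar p$ can be completed to a parallel extension of $\bar p$.

(b) Let $(\bar p^\alpha)_{\alpha<\lambda}$ be $\preceq$-decreasing, where $\lambda<\kappa$ is a limit ordinal. Suppose the heights are strictly increasing with supremum $\delta$. If $n\le2$, or if $\delta\notin\bigcup_kS(y_k)$, then the sequence has a $\preceq$-lower bound.

(c) Let $n\le2$ and let $C_k\subseteq X_{y_k}$ be large. Let $\mathcal D$ be a family of at most $\kappa$ sets of tuples, each $\preceq$-dense below $\bar p$. Then there is $\bar x\in[\bar p]\cap\prod_kC_k$ such that every $D\in\mathcal D$ contains some $\bar q$ with $\bar x\in[\bar q]$.

*Proof.* (a) Pad the remaining entries, copying the new values of the third coordinate.

(b) Put $c_k=\bigcup_\alpha c_{p^\alpha_k}$ and $z_k=\bigcup_\alpha z_{p^\alpha_k}$. Define
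$$L=\{(y_k|\delta,c_k,z_k):k<n\},\qquad q_k=\bigl(y_k,\ c_k\cup\{\delta\},\ z_k\cup\{(\delta,L)\}\bigr).$$
The only new instance of $(*)$ is at $\delta$. It holds if $n\le2$, and it is vacuous if $\delta\notin S(y_k)$. So $\bar q$ is a lower bound.

(c) If $D\subseteq P_{y_k}$ is dense, then by (a) the tuples whose $k$-th entry lies in $D$ are dense. Add these sets of tuples to $\mathcal D$, for the dense sets $D$ witnessing that $C_k$ is large, and for the dense sets $D=\{p:c_p\not\subseteq\alpha\}$, $\alpha<\kappa$.

Build a $\preceq$-decreasing $\kappa$-sequence below $\bar p$ with strictly increasing heights, passing below a member of each set in $\mathcal D$. Use (b) at limit stages. The coordinatewise unions give the required $\bar x$. ∎

By (c) with $n=1$, a large set $C\subseteq X_y$ meets $[p]$ for every $p\in P_y$. Since $p$ has infinitely many extensions of height $\operatorname{ht}(p)+1$, it follows that
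$$C\cap[p]\text{ is infinite.} \tag{1}$$

**Lemma 3.** Let $g:X_y\to2^I$ be Borel, where $|I|=\kappa$. Every large set has a large subset $C$ on which $g$ is *continuous* in the following sense. For each $x\in C$ and each $J\subseteq I$ of size less than $\kappa$, there is an initial segment $p$ of $x$ such that $g(x')|J=g(x)|J$ for all $x'\in C\cap[p]$.

*Proof.* Give $X_y$ the topology with basis $\{[p]:p\in P_y\}$. We show that every Borel set has relatively clopen trace on some large set. This is clear for the sets fixing one bit, and it is preserved by complements.

Let $B=\bigcup_{\alpha<\kappa}B_\alpha$, where the claim holds for each $B_\alpha$. Intersecting $\kappa$ large sets, we get a large $C$ in which $B\cap C$ is relatively open. Then
$$D=\{p:\ C\cap[p]\subseteq B\ \text{ or }\ C\cap[p]\cap B=\varnothing\}$$
is dense, and $B$ has clopen trace on the large set $C\cap\bigcup_{p\in D}[p]$.

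Apply the claim to the $\kappa$ sets $\{x:g(x)(i)=1\}$, and intersect the resulting large sets with the given one. This handles single coordinates. Regularity of $\kappa$ then handles every $J$ of size less than $\kappa$. ∎

## 4. Ergodicity and rigidity

**Lemma 4 (ergodicity across colours).** Let $B\subseteq2^\kappa$ be nonempty and Borel. Let $h:X_B\to2^\kappa$ be Borel and $F$-invariant. Then there is a single $t\in2^\kappa$ such that, for every $y\in B$, we have $h=t$ on a large subset of $X_y$.

*Proof.* For each $y\in B$ choose a large $C_y\subseteq X_y$ on which $h$ is continuous. We show that $h$ is constant on $\bigcup_{y\in B}C_y$.

Otherwise there are $x_k\in C_{y_k}$ for $k<2$, and $i<\kappa$, with $h(x_k)(i)=k$. Choose initial segments $p_k$ of $x_k$, of equal height, such that $h(x)(i)=k$ on $C_{y_k}\cap[p_k]$. Lemma 2(c) gives a pair in $[(p_0,p_1)]\cap(C_{y_0}\times C_{y_1})$. Its entries are $F$-equivalent but have different $h$-values, a contradiction. ∎

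**Lemma 5 (reductions preserve colours).** Let $g:X_y\to Z$ be Borel and let $C\subseteq X_y$ be large. Suppose that $g[C]\subseteq X$ and
$$x\,F\,x'\iff g(x)\,F\,g(x')\qquad\text{for all }x,x'\in C.$$
Then $g(x)$ has colour $y$ for all $x$ in a large subset of $C$.

*Proof.* Shrink $C$ so that $g$ is continuous on it. For $x\in C$ write $g(x)=(y^x,c^x,z^x)$. All conditions in this proof have colour $y$.

Say that $p$ *forces* a statement about $x$ if it holds for all $x\in C\cap[p]$. By continuity, for each $x\in C$ and $\alpha<\kappa$, all sufficiently long initial segments of $x$ force the value of $g(x)|\alpha$.

Suppose that $y^x\ne y$ for some $x\in C$. Then there are $i<\kappa$, $j\neq y(i)$ and a condition $p$ forcing $y^x(i)=j$. Put $T=S_{i,j}$. Then
$$T\cap S(y)=\varnothing,\qquad\text{and }p\text{ forces }T\subseteq S(y^x). \tag{2}$$

*Step 1: separate three images.* By (1) and Lemma 1, $C\cap[p]$ contains three pairwise inequivalent points. Their images are distinct. So there are $\beta_0<\kappa$, distinct $t_0,t_1,t_2$, and a triple $\bar p$ of extensions of $p$ such that
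$$p_k\text{ forces }g(x)|\beta_0=t_k\qquad(k<3). \tag{3}$$

*Step 2: bound the disagreement of images.* Call a pair $\bar q$ *$\beta$-locked* if
$$z^x(\xi)=z^{x'}(\xi)\quad\text{for all }(x,x')\in[\bar q]\cap C^2\text{ and all }\xi\ge\beta .$$
This property passes to parallel extensions and to larger $\beta$.

We claim that every pair $\bar q$ has a parallel extension that is $\beta$-locked for some $\beta<\kappa$. Suppose not. Let $D_\beta$ be the set of pairs whose two entries force different values of $z^x(\xi)$, for some $\xi\ge\beta$.

Each $D_\beta$ is dense below $\bar q$. Indeed, given $\bar r\preceq\bar q$, take $(x,x')$ witnessing that $\bar r$ is not $\beta$-locked, and pass to long initial segments of equal height. Lemma 2(c), applied to the sets $D_\beta$, now gives $(x,x')\in[\bar q]\cap C^2$ such that $z^x$ and $z^{x'}$ differ unboundedly often. Then $x\,F\,x'$ but their images are inequivalent. This contradiction proves the claim.

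Apply the claim to the three subpairs of $\bar p$ in turn, completing to a triple each time by Lemma 2(a). We may therefore assume that (3) holds and that all three subpairs of $\bar p$ are $\beta$-locked, for a single $\beta\ge\beta_0$.

*Step 3: pass through an ordinal of $T$.* For every triple $\bar q\preceq\bar p$ and every $\alpha<\kappa$ there is $\bar r\preceq\bar q$, of greater height, with the following property:

> for each $k<3$ there is $\xi_k$ with $\alpha<\xi_k<\operatorname{ht}(\bar r)$ such that $r_k$ forces $\xi_k\in c^x$.

To obtain it, treat $k=0,1,2$ in turn. Choose $x\in C$ extending the current $k$-th entry, and choose $\xi_k\in c^x$ above $\alpha$. Replace that entry by a sufficiently long initial segment of $x$, and apply Lemma 2(a). Fix one such $\bar r$ and call it $\Phi(\bar q,\alpha)$.

For $s\in\kappa^{<\omega}$ define $\bar p^{\,s}$ by $\bar p^{\,\varnothing}=\bar p$ and $\bar p^{\,s^\frown\alpha}=\Phi(\bar p^{\,s},\alpha)$. The set of $\delta>\beta$ such that
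$$\operatorname{ht}(\bar p^{\,s})<\delta\quad\text{for all }s\in\delta^{<\omega}$$
contains a club. Choose such a $\delta$ in $T$, and an increasing sequence $(\alpha_m)_{m<\omega}$ cofinal in $\delta$.

The triples $\bar p^{\,(\alpha_0,\dots,\alpha_m)}$ are $\preceq$-decreasing, and their heights increase strictly to $\delta$. Since $\delta\notin S(y)$, Lemma 2(b) gives a lower bound $\bar q$.

Each $q_k$ forces that $c^x\cap\delta$ is unbounded in $\delta$, and hence that $\delta\in c^x$. By (2) it also forces $\delta\in S(y^x)$. Since $g[C]\subseteq X$, property $(*)$ shows that
$$\text{each }q_k\text{ forces }\quad g(x)|\delta\in z^x(\delta)\ \text{ and }\ |z^x(\delta)|\le2. \tag{4}$$

*Step 4: count.* Using continuity and Lemma 2(a) three more times, find $\bar r\preceq\bar q$ and sets $L_0,L_1,L_2$ such that $r_k$ forces $z^x(\delta)=L_k$.

For $k<l<3$, the set $[(r_k,r_l)]\cap C^2$ is nonempty by Lemma 2(c). The pair $(r_k,r_l)$ is $\beta$-locked and $\delta>\beta$, so $L_k=L_l$. Call the common value $L$.

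Choose any $x_k\in C\cap[r_k]$ for $k<3$. By (4), $|L|\le2$ and each $g(x_k)|\delta$ belongs to $L$. By (3), these three elements are distinct. This is a contradiction. ∎

## 5. Proof of Theorem A

Let $A\subseteq2^\kappa\times2^\kappa$ be Borel, with sections $A_\sigma=\{y:(\sigma,y)\in A\}$. Define an equivalence relation $E(A)$ on $2^\kappa\times Z$ by
$$(\sigma,x)\ E(A)\ (\sigma',x')\iff \sigma=\sigma'\ \text{ and }\ \bigl(x=x'\ \text{ or }\ (x,x'\in X_{A_\sigma}\text{ and }x\,F\,x')\bigr).$$
Through a fixed homeomorphism, we regard $E(A)$ as a member of $\mathcal E$.

**Proposition 6.** If $A\ne\varnothing$, then $E(A)\in\mathcal E_2$.

*Proof.* The classes have size at most two by Lemma 1. For any fixed $x$, the map $\sigma\mapsto(\sigma,x)$ reduces $\mathrm{id}$ to $E(A)$.

*$E(A)\not\le_B\mathrm{id}$.* Let $(\sigma,y)\in A$. If $f$ were a Borel reduction, then $x\mapsto f(\sigma,x)$ would be constant on a large subset of $X_y$, by Lemma 4. That set would lie in one $F$-class, contradicting (1).

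*$E(A)\le_BE_0$.* Fix a homeomorphism $e:Z\to2^\kappa$. Define $\rho(\sigma,x):\kappa\to H$ by
$$\rho(\sigma,x)(\alpha)=\begin{cases}(0,\ \sigma|\alpha,\ z(\alpha))&\text{if }x=(y,c,z)\in X_{A_\sigma},\\ (1,\ \sigma|\alpha,\ e(x)|\alpha)&\text{otherwise.}\end{cases}$$
The map $\rho$ is Borel. Two points are $E(A)$-equivalent exactly when their $\rho$-values are eventually equal. This holds exactly when the graphs of those values have symmetric difference of size less than $\kappa$. A bijection $\kappa\times H\to\kappa$ therefore turns $\rho$ into a reduction to $E_0$.

*$E_0\not\le_BE(A)$.* Suppose $f$ is a Borel reduction, continuous on a comeager set $M\subseteq2^\kappa$. Each $E_0$-class has size $\kappa$ and so is meager. Hence $f$ takes at least three values on $M$.

By continuity there are $\alpha<\kappa$ and $s_0,s_1,s_2\in2^\alpha$ such that the sets $f[\{u\in M:u\supseteq s_k\}]$ are pairwise disjoint. By the Baire category theorem there is $u\in2^{[\alpha,\kappa)}$ with $s_k\cup u\in M$ for all $k<3$. These three points are $E_0$-equivalent, so their images are three distinct points of one $E(A)$-class. This is impossible. ∎

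**Proposition 7.** If $E(A)\le_BE(A')$, then for every $\sigma$ there is $\tau$ with $A_\sigma\subseteq A'_\tau$.

*Proof.* Let $f$ be a Borel reduction. We may assume that $B=A_\sigma$ is nonempty. For $x\in X_B$ write $f(\sigma,x)=(h(x),g(x))$. The map $h$ is $F$-invariant. By Lemma 4 there is one $\tau$ such that $h=\tau$ on a large subset of $X_y$ for every $y\in B$.

Fix $y\in B$. We show that $y\in A'_\tau$. Let
$$N=\{x\in X_y:\ g(x)\notin X_{A'_{h(x)}}\}.$$
This set is Borel, and for $x\in N$ the $E(A')$-class of $f(\sigma,x)$ is a singleton.

Consider the map on $X_y$ that sends $x\in N$ to $(1,f(\sigma,x))$, and sends all other points to one fixed value with first coordinate $0$. It is Borel and $F$-invariant, so by Lemma 4 it is constant on a large set. Large sets are infinite, and $f$ is at most two-to-one. So the constant value has first coordinate $0$, and $X_y\setminus N$ is large.

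Thus there is a large $C\subseteq X_y$ with $h=\tau$ on $C$ and $g[C]\subseteq X_{A'_\tau}$. For $x,x'\in C$ we have $x\,F\,x'$ if and only if $g(x)\,F\,g(x')$. By Lemma 5, some point of $g[C]$ has colour $y$. Hence $y\in A'_\tau$. ∎

**Proof of Theorem A.** Choose a Borel relation $R$ with
$$a\,Q\,b\iff\exists w\,\forall v\ R(a,b,w,v).$$
Say that $w$ *witnesses* $a\,Q\,b$ if $R(a,b,w,v)$ holds for all $v$. Replacing $w$ by $\langle b,w\rangle$, we may assume that
$$R(a,b,w,v)\text{ and }R(a',b',w,v')\text{ together imply }b=b'. \tag{5}$$

Let $W$ be the topological sum of the spaces $(2^\kappa\times2^\kappa)^n$ for $1\le n<\omega$. The space $2^\kappa$ is also a sum of countably many copies of itself, namely the basic open sets given by $0^\omega$ and by $0^n1$ for $n<\omega$. So we may identify $W$ with $2^\kappa$.

For $b\in2^\kappa$ and $\sigma=((a_0,w_0),\dots,(a_{n-1},w_{n-1}))\in W$, put $a_n=b$ and define
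$$A^b_\sigma=\{\langle a_0,v\rangle:\ R(a_k,a_{k+1},w_k,v)\text{ for all }k<n\}.$$
The relation $y\in A^b_\sigma$ is Borel in $(b,\sigma,y)$. Let $E^b=E(A^b)$. Then $\{(b,u,u'):u\,E^b\,u'\}$ is Borel.

For each $a$, choose a witness $w_a$ of $a\,Q\,a$, and let $\sigma_a$ be the one-term sequence $((a,w_a))$. Then
$$A^a_{\sigma_a}=\{\langle a,v\rangle:v\in2^\kappa\}. \tag{6}$$
In particular $E^a\in\mathcal E_2$, by Proposition 6.

*Suppose $a\,Q\,b$*, with witness $w$. Then $A^b_{\sigma^\frown(a,w)}=A^a_\sigma$ for every $\sigma\in W$. Hence
$$(\sigma,x)\longmapsto(\sigma^\frown(a,w),\,x)$$
is a continuous injective reduction of $E^a$ to $E^b$.

*Suppose $E^a\le_BE^b$.* By Proposition 7 and (6), there is $\tau=((a_0,w_0),\dots,(a_{n-1},w_{n-1}))$ such that $\langle a,v\rangle\in A^b_\tau$ for every $v$. Then $a_0=a$, and each $w_k$ witnesses $a_k\,Q\,a_{k+1}$, where $a_n=b$. By transitivity, $a\,Q\,b$.

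*Injectivity.* If $b\ne a$, then $A^b_{\sigma_a}=\varnothing$ by (5), so $E^b$ is equality on $\{\sigma_a\}\times Z$. But $E^a$ is not equality there. To see this, apply Lemma 2(c) to two distinct conditions of equal height and of the same colour $y\in A^a_{\sigma_a}$. ∎

## 6. Proofs of Theorem B and Corollary C

We need the standard coding of Borel functions, and include the proof.

**Lemma 8.** The Borel maps $2^\kappa\to2^\kappa$ can be listed, with repetitions, as $(f_w)_{w\in2^\kappa}$ so that $\{(w,u,v):f_w(u)=v\}$ is $\Sigma^1_1$.

*Proof.* A *code* is a pair $(T,\ell)$, where $T\subseteq\kappa^{<\omega}$ is a tree that has no infinite branch and contains all sequences of length one, and $\ell:\kappa^{<\omega}\to\kappa$. Since $\kappa^\omega=\kappa$, the codes form a Borel subset of a copy of $2^\kappa$.

Given a code and $u\in2^\kappa$, well-founded recursion gives a unique $e:\kappa^{<\omega}\to2$ such that

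* $e(s)=0$ for $s\notin T$;
* $e(s)=u(\ell(s))$ for leaves $s$ of $T$;
* for all other $s\in T$, $e(s)=1$ if and only if $e(s^\frown\alpha)=0$ for all $\alpha$.

Put $f_{(T,\ell)}(u)(i)=e((i))$. Let $f_w$ be constantly zero when $w$ is not a code.

The Borel sets are generated from the sets $\{u:u(j)=1\}$ by one operation: taking the complement of the union of a nonempty family of at most $\kappa$ sets. Hence the maps $f_w$ are exactly the Borel maps. The requirements on $e$ are Borel in $(T,\ell,u,e)$, so quantifying over $e$ shows that the graph is $\Sigma^1_1$. ∎

**Proof of Theorem B.** Theorem A gives (2)⇒(3), and (3)⇒(1) is trivial. For (1)⇒(2), it suffices to embed $\mathcal E$ into a $\Sigma^1_2$ quasi-order.

Let $R_a=\{(u,u'):f_a(\langle u,u'\rangle)(0)=1\}$. These are exactly the Borel binary relations on $2^\kappa$. Put $a\,Q\,b$ if $R_a$ is Borel reducible to $R_b$ as a binary relation. This is a quasi-order. It holds exactly when there is $w$ such that, for all $u,u',v,v',s,t$,
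$$\bigl[v=f_w(u)\ \wedge\ v'=f_w(u')\ \wedge\ s=f_a(\langle u,u'\rangle)\ \wedge\ t=f_b(\langle v,v'\rangle)\bigr]\ \Longrightarrow\ s(0)=t(0).$$
The bracket is $\Sigma^1_1$, so the implication is $\Pi^1_1$ and $Q$ is $\Sigma^1_2$. Choosing for each $E\in\mathcal E$ an $a$ with $R_a=E$ embeds $\mathcal E$ into $Q$. ∎

**Proof of Corollary C.** (1) Being a club is a Borel property. So is being $\lambda$-closed and unbounded, since $\kappa^\lambda=\kappa$. Thus $\subset_{\mathrm{NS}}$ and $\subset_{\mathrm{NS}(\lambda)}$ are $\Sigma^1_1$. Inclusion modulo bounded sets is Borel. Apply Theorem A.

(2) The sets $B_a=\{u:f_a(u)(0)=1\}$ are exactly the Borel sets. By Lemma 8, the relation $B_a\subseteq B_b$ is $\Pi^1_1$ in $(a,b)$. Apply Theorem B.

(3) Consider partial orders $t$ whose underlying set is an ordinal $\alpha_t+1<\kappa^+$, called the *length* of $t$. Write $s\to t$ if one of $s,t$ is a restriction of the other, and $\alpha_s$ is below or equal to $\alpha_t$ in the longer of the two partial orders. Let $\to^*$ be the transitive closure of $\to$.

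Code such a $t$ by a subset of $\kappa$ carrying a well-order with a last element and a partial order. The codes form a Borel set, again because $\kappa^\omega=\kappa$. On codes, $\to^*$ is $\Sigma^1_1$: it asserts the existence of finitely many intermediate codes, together with suitable isomorphisms onto initial segments. Extending it by equality on non-codes gives a $\Sigma^1_1$ quasi-order on $2^\kappa$.

Now let $\trianglelefteq$ be a partial order on an ordinal $\theta\le\kappa^+$, and let $t_\alpha$ be its restriction to $\alpha+1$. Clearly $\alpha\trianglelefteq\beta$ if and only if $t_\alpha\to t_\beta$.

Suppose $t_\alpha\to^*t_\beta$, and take a shortest chain witnessing this. If an interior term were at least as long as both its neighbours, both would be restrictions of it, and it could be deleted by transitivity. So the lengths along the chain first decrease and then increase, where either part may be empty. Every term is therefore a restriction of $t_\alpha$ or of $t_\beta$, and so has the form $t_\gamma$. Transitivity of $\trianglelefteq$ gives $\alpha\trianglelefteq\beta$.

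Thus $\trianglelefteq$ embeds into a $\Sigma^1_1$ quasi-order, and Theorem B applies. ∎

Since $|\mathcal E|=2^\kappa$, item 3 shows that when $2^\kappa=\kappa^+$, a partial order embeds into $\mathcal E_2$ if and only if it has size at most $2^\kappa$.

## 7. Proof of Theorem D

Fix a colour $y$. Define a Borel relation $G$ on $X_y$ by
$$(y,c,z)\ G\ (y,c',z')\iff z(\delta)=z'(\delta)\text{ for all sufficiently large }\delta\in c\cap c' .$$
It is reflexive and symmetric. By Lemma 1, no point is related to two other points. Hence $G$ is an equivalence relation with classes of size at most two.

Suppose $f:X_y\to2^\kappa$ is a Borel reduction of $G$ to $E_0$. By Lemma 3, $f$ is continuous on a set $C=\bigcap_{\alpha<\kappa}\bigcup_{p\in D_\alpha}[p]$, where each $D_\alpha\subseteq P_y$ is dense. We use "forces" relative to $C$, as in Lemma 5.

Call a pair $(p,p')$ of conditions of equal height *good* if $z_p$ and $z_{p'}$ agree on $c_p\cap c_{p'}$. Extending one entry and padding the other preserves goodness. We build a coordinatewise decreasing $\kappa$-sequence of good pairs with strictly increasing heights, starting from two equal conditions.

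At limit stages, use the formula in the proof of Lemma 2(b). It gives two conditions with the same value at the new ordinal, so the pair is good.

At stage $\alpha+1$, first extend and pad so that both entries lie below members of $D_\alpha$, and both closed sets contain an ordinal above $\alpha$. Call the result $(p,p')$.

By (1), $C\cap[p]$ contains two $G$-inequivalent points. Their images differ at some $\xi>\alpha$. So there are $q_0,q_1\le p$, of a common height $\gamma>\operatorname{ht}(p)$, such that $q_j$ forces $f(x)(\xi)=j$.

Pad $p'$ to height $\gamma$, and extend it to a condition $r'$ that forces $f(x)(\xi)=j$ for some $j<2$. Let $r$ be $q_{1-j}$ padded to the height of $r'$. The new elements of $c_r$ lie in $(\operatorname{ht}(p),\gamma]$, and the new elements of $c_{r'}$ lie above $\gamma$. So $(r,r')$ is good, and its entries force different values of $f(x)(\xi)$. Take it as the next pair.

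The construction produces $x,x'\in C$ with $x\,G\,x'$ such that $f(x)$ and $f(x')$ differ unboundedly often. This contradicts the choice of $f$.

Extending $G$ by equality to $Z\cong2^\kappa$ gives the first relation in Theorem D. Its product with $E_0$ has all classes of size exactly $\kappa$. Since $G$ reduces to this product, the product does not reduce to $E_0$ either. ∎

## References

[AK] S. Adams and A. S. Kechris, *Linear algebraic groups and countable Borel equivalence relations*, J. Amer. Math. Soc. 13 (2000), 909–943.

[FHK1] S.-D. Friedman, T. Hyttinen and V. Kulikov, *Generalized descriptive set theory and classification theory*, Mem. Amer. Math. Soc. 230 (2014).

[FHK2] S.-D. Friedman, T. Hyttinen and V. Kulikov, *On Borel reducibility in generalised Baire space*, Fund. Math. 231 (2015), 285–298; arXiv:1408.4304. The question is at the end of Section 1.

[FK] S.-D. Friedman and V. Kulikov, *Failures of the Silver dichotomy in the generalised Baire space*, J. Symb. Log. 80 (2015); arXiv:1408.4262.

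[G] S. Gao, *Some applications of the Adams–Kechris technique*, Proc. Amer. Math. Soc. 130 (2002).

[HS] A. Halko and S. Shelah, *On strong measure zero subsets of ${}^\kappa2$*, Fund. Math. 170 (2001).

[K] V. Kulikov (now V. Weinstein), *Borel reductions and cub games in generalised descriptive set theory*, J. Symb. Log. 78 (2013), 439–458.

[LV] A. Louveau and B. Veličković, *A note on Borel equivalence relations*, Proc. Amer. Math. Soc. 120 (1994).
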